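# Renormalons and the twist expansion of the running-coupling BFKL equation to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward BFKL equation with the Braun–Levin "triumvirate" of running couplings is solved at large transverse momentum, to all orders in $\alpha_s$ and in $\Lambda^2/Q^2$, with no approximation of the kernel. The renormalons of the solution lie only at integer points of the Borel plane. The first infrared renormalon gives a relative uncertainty $\alpha_s\Lambda^2/Q^2$, so there is no $\Lambda/Q$ correction. The first ultraviolet renormalon is computed with its normalization, and it fixes the large-order behaviour of the gluon anomalous dimension. We also prove that, however the coupling is modified in the infrared, the solution is a constant times one universal Borel sum, plus a series in integer powers of $\Lambda^2/Q^2$.

## 1. Introduction.

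This paper answers two questions about the BFKL equation [1]:

1. Which renormalons does the solution have when the coupling runs in every rung of the ladder?
2. How does the solution at large momentum depend on the infrared region?

Braun [2] and Levin [3] introduced the running coupling through the bootstrap condition. Kovchegov and Weigert [4] later derived the same equation at large $N_c$ by summing quark bubbles. Levin studied its renormalons by inserting an approximation to the new kernel into one rung. He found a $\Lambda/Q$ term, which made the uncertainty smaller than the shadowing correction only for $\omega\lesssim4N_c\alpha_s/\pi$. The equation that he then solved was a reduced one, in which the fixed-coupling kernel is multiplied by a single running coupling.

The reduced equation is of first order in Mellin space and is well understood [5, 6]. Less is known when the coupling depends on the momentum of the emitted gluon.

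- Anderson, Ross and Sotiropoulos [7] wrote a Volterra equation in the Borel plane for a different, dipole kernel. From its successive iterations they argued that structure functions receive $1/Q^2$ corrections. The use of such an equation is their idea.
- Gardi, Kuokkanen, Rummukainen and Weigert [8] found the renormalons of the kernel of nonlinear evolution.
- Ciafaloni, Colferai and Salam [9] showed that the infrared region factorizes up to higher twists. They did so analytically in collinear models and numerically for a kernel with the emitted momentum as the scale.
- The triumvirate equation has been studied in particular infrared models [10].

There are also order-by-order methods of solution [11], and recent work on higher orders of the kernel [12]. To our knowledge, neither the renormalons of the full solution of the triumvirate equation nor its factorization have been established.

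We use the notation

$$\bar\alpha=\frac{N_c\alpha_s}{\pi}=\frac1{bt},\qquad t=\ln\frac{Q^2}{\Lambda^2},\qquad b=\frac{11N_c-2N_f}{12N_c},\qquad a=\frac1{b\omega}. \tag{1}$$

Here $\omega$ is conjugate to $Y=\ln(1/x)$. It is any fixed number with ${\rm Re}\,\omega>0$. The perturbative solution for the integrated gluon distribution $G$, and its Borel transform, have the form

$$M(t)=t^a\sum_{i\ge0}m_it^{-i},\qquad \hat M(u)=\sum_{i\ge0}\frac{m_i\,u^{i-a-1}}{\Gamma(i-a)},\qquad m_0=1. \tag{2}$$

Let $M^\pm$ be the Borel integrals taken above and below the positive axis. Throughout, $\epsilon>0$ is arbitrarily small. There are three main results.

**First result (sections 3.1–3.5).** The function $u^{1+a}\hat M(u)$ is holomorphic in the cut plane $\Omega=\mathbb C\setminus\{u\in\mathbb R:|u|\ge1\}$. It continues from either side across every non-integer point of the cuts. Moreover

$$M^+-M^-=\frac{\Lambda^2}{Q^2}\,t^{a-1}\Big[\frac{2\pi i\,\sigma(a)}{\Gamma(a)}+O(t^{-1+\epsilon})\Big], \tag{3}$$

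where $\sigma(a)=-a+O(a^2)$ is holomorphic, so that it has at most isolated zeros.

**Second result (section 3.6).** The anomalous dimension $M'/M=\sum_i\gamma_i(\omega)\,\bar\alpha^{\,i+1}$ has the large-order behaviour

$$\gamma_i(\omega)=\frac{(-b)^i\,i!}{4b\,\omega^2}\,\big[1+O(i^{-\eta})\big]\qquad\text{for every }\eta<\min(1,2\,{\rm Re}\,a). \tag{4}$$

**Third result (section 4).** Take any infrared coupling and any solution in the class defined in section 2.1. There are constants $C_0,C_1,\dots$ such that, for every $N$,

$$G=C_0M^+(t)+\sum_{n=1}^{N-1}\Big(\frac{\Lambda^2}{Q^2}\Big)^nH_n(t)+O\Big(\Big(\frac{\Lambda^2}{Q^2}\Big)^{N-\epsilon}\Big). \tag{5}$$

Each $H_n$ is the Borel sum of a series in $t^{a-1-i}\ln^jt$. It is fixed by $C_0,\dots,C_n$ and by $n$ moments of the coupling. The first one is $H_1=t^{a-1}[-aC_1+O(1/t)]$.

## 2. The equation and its kernel.

### 2.1 The equation and the class of solutions.

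Put $\Lambda=1$, $t=\ln k^2$ and $D(k)=b\bar\alpha(k^2)/k^2$. Let $*$ denote convolution with the measure $d^2l/\pi$. For azimuthally symmetric $f$, the equation of refs. [2, 3, 4] is

$$b\,\frac{\partial f}{\partial Y}=Kf,\qquad Kf=D*f-\frac{D*D}{2D}\,f. \tag{6}$$

Our $f$ is $\alpha_s\phi$ in the notation of ref. [3]. We write $G_j(t)=\int_0^{k^2}l^{2j}f\,dl^2$, so that $G=G_0$.

Fold the integrals with $l\leftrightarrow k-l$ and set $h=f/D$. Then $Kf=D\,(Lh+Pf)$, where

$$Lh=\int_{|l|<|k-l|}\frac{d^2l}{\pi}\,\frac{D(l)D(k-l)}{D(k)}\,[h(k-l)-h(k)],\qquad Pf=\int_{|l|<|k-l|}\frac{d^2l}{\pi}\,f(l)\,\frac{D(k-l)}{D(k)}. \tag{7}$$

The first integral is a principal value at $l=0$. In both integrals $|k-l|>k/2$.

Our assumptions on the coupling are:

- $D\ge0$ everywhere;
- $D=1/(k^2t)$ for $k\ge k_0$, with some $k_0>1$;
- $\int_0^{k_0^2}l^2D\,dl^2<\infty$.

Frozen couplings and cut-off couplings are included.

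By a *solution* we mean a radial, locally integrable $f$ which, at large $k$, is continuous, is bounded by some negative power of $k$, and obeys $f=aKf$. No equation is imposed at small $k$. The definition therefore covers Pomeron eigenfunctions with this growth, and also the Laplace transform in $Y$ of an evolved initial condition (section 4.4).

### 2.2 Two estimates at large momentum.

The average of $\varphi(k-l)$ over the direction of $l$ has the Taylor expansion $\sum_jl^{2j}\nabla^{2j}\varphi/(4^jj!^2)$. For $\varphi=F(t)/k^2$ this reads

$$\frac1{k^2}\sum_j\Big(\frac{l^2}{k^2}\Big)^j\,\Pi_j(-\partial_t)F,\qquad \Pi_j(v)=\Big[\frac{(1+v)\cdots(j+v)}{j!}\Big]^2. \tag{8}$$

We put $A_j(t)=t\,\Pi_j(-\partial_t)\,t^{-1}=1+O(1/t)$.

The first estimate is that, for real $p>-1$ and large $t$,

$$|Le^{-pt}|\le C_p\,e^{-pt}/t. \tag{9}$$

For $l<k/2$, the angular average of the factor multiplying $D(l)$ is $O(e^{-pt}l^2/k^2)$, while $\int_0^{k^2}l^2D\,dl^2=O(k^2/t)$. For $l>k/2$ we have $l<|k-l|<3l$. The integrand is then bounded by $Ce^{-pt}k^2t^{-1}l^{-4}[1+(l^2/k^2)^{-p}]$, which is integrable for $p>-1$.

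The second estimate is that, for every $n\ge0$,

$$Pf=\sum_{j=0}^ne^{-jt}A_jG_j+O\Big(e^{-(n+1)t}\int_0^{k^2}l^{2n+2}|f|\,dl^2+k^2\int_{k^2}^\infty|f|\,\frac{dl^2}{l^2}\Big). \tag{10}$$

For $l<k/2$ this is eq. (8) with Taylor's remainder. For $k/2<l<k$ the ratio $D(k-l)/D(k)$ is bounded. For $l>k$ it is at most $k^2/l^2$.

### 2.3 The action of the kernel on a power.

Fix an integer $N\ge2$. All Borel integrals run along the segment from $0$ to $u_*=N+i$. The lower prescription uses $N-i$ instead. The sign $\simeq$ means equality up to $O(e^{-(N-\epsilon)t})$. Since $N$ is arbitrary, convergence at $u=\infty$ is never needed.

Let $e_v$ be the distribution $(k^2)^{-1-v}$, defined by analytic continuation in $v$. It has simple poles at $v=0,1,\dots$, and its Fourier transform is $g(v)(r^2/4)^v$. Hence, for ${\rm Re}(y+v)>-1$,

$$e_y*e_v=\frac{g(y)g(v)}{g(y+v)}\,e_{y+v},\qquad g(v)=\frac{\Gamma(-v)}{\Gamma(1+v)}=-\frac{\rho(v)}v,\qquad \rho(v)=\frac{\Gamma(1-v)}{\Gamma(1+v)}. \tag{11}$$

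We also need a multipole formula. Let $\Delta$ and $\varphi$ be radial distributions which are smooth at large $k$. Suppose that there $\Delta=O(k^{-2-2N})$ and $\varphi=F(t)/k^2=O(k^{-2+2p})$ with $0\le p<1$, each derivative gaining a factor $1/k$. If $\mu_j=\int l^{2j}\Delta\,dl^2$, then

$$k^2\,\Delta*\varphi=\sum_{j<N}\mu_je^{-jt}\,\Pi_j(-\partial_t)F+O(e^{-(N-p-\epsilon)t}). \tag{12}$$

To prove this, separate the region $l\lesssim k/2$ by a smooth cutoff and use eq. (8) there. The Taylor remainder and the tails of the moments have the stated size. In the other region $\Delta$ is $O(l^{-2-2N})$ and smooth on the scale $k$, so its integral against $\varphi$ has the same size.

Equation (12) has a useful consequence. A distribution $f$ which is smooth for $k\neq0$ can be replaced inside $k<1$ by an integrable function with the same first $N$ moments. This changes $k^2Kf$ by an amount $\simeq0$. The replacement is understood below.

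Now regard $D$ as a distribution. It is defined up to a multiple of $\delta^2(k)$, which cancels in eq. (6). Write

$$D=D_B+\Delta,\qquad D_B=\int_0^{u_*}dy\,\Big[e_y+\frac{\pi\delta^2(k)}y\Big].$$

For $k>k_0$ we have $\Delta=e^{-u_*t}/(k^2t)$. Choose the multiple of $\delta^2(k)$ so that $\mu_0=0$. Since $\int_0^{k^2}l^{2j}e_y\,dl^2=e^{(j-y)t}/(j-y)$, the other moments are

$$\mu_j=\int_0^{k_0^2}l^{2j}D\,dl^2-{\rm Ei}(j\ln k_0^2)-i\pi,\qquad 1\le j<N. \tag{13}$$

These are infrared moments of the coupling of the kind used in ref. [13].

Put $\ell(t)=\int_0^{u_*}(1-e^{-yt})\,dy/y$. By eq. (11) the real term is

$$k^2D_B*e_v=e^{-vt}\Big\{\ell(t)+\int_0^{u_*}dy\,e^{-yt}\Big[\frac{g(y)g(v)}{g(y+v)}+\frac1y\Big]\Big\}. \tag{14}$$

In the same way,

$$k^2D_B*D_B=2\ell(t)\int_0^{u_*}dv\,e^{-vt}+\int_0^{u_*}\!dy\int_0^{u_*}\!dv\,e^{-(y+v)t}\Big(\frac1y+\frac1v\Big)\Big[1-\frac{\rho(y)\rho(v)}{\rho(y+v)}\Big].$$

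The part with ${\rm Re}(y+v)>N$ is negligible. Dividing by $2k^2D=2/t$ and integrating by parts gives the virtual term,

$$\frac{D_B*D_B}{2D}\simeq\ell(t)+\int_0^{u_*}dy\,e^{-yt}J'(y),\qquad J(u)=\int_0^u\frac{dv}v\Big[1-\frac{\rho(v)\rho(u-v)}{\rho(u)}\Big]. \tag{15}$$

The function $\ell$ cancels between eqs. (14) and (15). The remaining pieces, $\Delta*e_v$ and $\Delta*(D+D_B)$, are given by eq. (12). For ${\rm Re}\,v>-1$ we obtain

$$k^2Ke_v=e^{-vt}\Big\{\int_0^{u_*}dy\,e^{-yt}B(y,v)+\sum_{j=1}^{N-1}\mu_je^{-jt}\,[\Pi_j(v)-A_j(t)]\Big\}+O(e^{-(N-p-\epsilon)t}), \tag{16}$$

where $p=\max(0,-{\rm Re}\,v)$ and

$$B(y,v)=\frac{g(y)g(v)}{g(y+v)}+\frac1y-J'(y). \tag{17}$$

The value $B(0,-\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ is the BFKL eigenvalue, as it must be. A second-derivative term of order $1/k^2$, like our $j=1$ term, was noticed in ref. [14].

### 2.4 Singularities of the kernel in the Borel plane.

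The function $J$ is holomorphic in $\Omega$. At $u=-1$ only the factor $1/\rho(u)\approx1/(1+u)$ is singular. Since $\rho(v)\rho(-1-v)=-v(1+v)$, the residue of $J$ there is $\int_0^{-1}(1+v)\,dv=-1/2$.

Near $u=1$ we use the symmetrized form

$$J=\int_0^{u/2}dv\,\Big[\frac1v+\frac1{u-v}+\frac{g(v)g(u-v)}{g(u)}\Big].$$

We have $g(y)\approx1/(y-1)$ near $y=1$, and $g(u-1)/g(u)=-u^2$. So the integrand is $u^2/(v+1-u)$ plus a holomorphic function. Writing "hol." for locally holomorphic terms, we find near $u=-1$ and $u=1$ respectively

$$J'=\frac1{2(1+u)^2}+\text{hol.},\qquad\qquad J'=\frac1{1-u}-2u\ln(1-u)+\text{hol.} \tag{18}$$

For $0<\gamma<1$, the function $B(y,-\gamma)$ therefore has no singularity in $0<y<1$. This disagrees with ref. [3] on two points, and both can be traced.

The pole at $y=1/2$ arose there from splitting the radial integral at $z=q^2/q'^2=1$. Near that point the integrand behaves as $(1-z)|1-z|^{-1-2y}$, so the two sides have poles at $y=1/2$ with opposite residues. The substitution made in ref. [3] for $z>1$ retains only $z\ge2$, and one of the two poles is lost.

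The poles at $y=1-\gamma,2-\gamma,\dots$ came from a ratio of couplings in the real term. This ratio cancels between neighbouring rungs, and we have absorbed it into $f$.

## 3. The perturbative solution to all orders.

### 3.1 The Volterra equation.

Consider series $M=\sum_{i\ge0}t^{a-i}p_i(\ln t)$, where the $p_i$ are polynomials of bounded degree. The Borel transform is defined by $t^{-s}\mapsto z^{s-1}/\Gamma(s)$ and $\ln t\mapsto-\partial_s$. Integrals of such terms against a holomorphic function, starting from $z=0$, are defined by analytic continuation in $s$. They are entire in $s$. Exchanges of integration which are valid for ${\rm Re}\,s>0$ thus hold for all $s$.

We call $M$ *admissible* if, after its first $p>{\rm Re}\,a$ terms are removed, its transform is $z^{p-a-1}\sum_j\varphi_j(z)\ln^jz$ with $\varphi_j$ holomorphic in $\Omega$. Its Borel sum is $M^+=\int_0^{u_*}e^{-zt}\hat M\,dz$. Differentiation in $t$ and division by $t$ preserve admissibility, and they commute with summation up to $\simeq$.

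For an integer $n\ge0$, set

$$f=\int_0^{u_*}dz\,(-z)\hat M(z)\,e_{n+z},\qquad\text{so that}\qquad k^2f=e^{-nt}\,\partial_tM^+. \tag{19}$$

The factor $z$ cancels the pole of $e_{n+z}$. Equation (16) may be used under this integral. Indeed, $z$ times its error term is holomorphic near the segment, so Cauchy's inequalities bound the finitely many derivatives that the integral involves.

Leave the $\mu_j$ terms for section 4, and drop the region ${\rm Re}(y+z)>N$. Then $k^2(f-aKf)\simeq e^{-nt}S^+$, where

$$u\hat M(u)+a\int_0^u dz\,Q_n(u,z)\,\hat M(z)=-\hat S(u),\qquad Q_n(u,z)=-zB(u-z,n+z). \tag{20}$$

The function $R(z)=z\,g(n+z)$ is holomorphic and has no zeros in $\Omega$. With $y=u-z$,

$$Q_n(u,z)=\frac1y\Big[u\,\rho(y)\frac{R(z)}{R(u)}-z\Big]+zJ'(y). \tag{21}$$

The bracket vanishes at $y=0$. Hence $Q_n$ is holomorphic for $u,z,y\in\Omega$, and $Q_n(0,0)=1$.

*For every admissible $S$ which starts at order $t^{a-1}$, eq. (20) has an admissible solution. It is unique once the constant term of $p_0$ is chosen.*

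First we solve the equation formally. The integral operator sends $t^{-s}$ to $t^{-s-1}$ plus lower powers of $t$, with coefficients polynomial in $s$. So eq. (20) reads $M'-aM/t+\dots=S$. Now

$$(\partial_t-a/t)\,t^{a-i}p_i=t^{a-i-1}(p_i'-ip_i).$$

This determines $p_0$ up to a constant, and then every other $p_i$ uniquely. The degree can rise only at $i=0$.

To prove convergence, remove the first $p$ terms and write the rest as $u^{p-a-1}\sum_j\varphi_j\ln^ju$. Putting $z=\xi u$ gives

$$\varphi_j(u)+a\int_0^1d\xi\,\xi^{p-a-1}Q_n(u,\xi u)\sum_{i\ge j}\binom ij(\ln\xi)^{i-j}\varphi_i(\xi u)=\text{a given function holomorphic in }\Omega.$$

On any compact star-shaped subset of $\Omega$, the integral operator has norm $O(1/p)$. For large $p$ the iteration converges to a holomorphic solution. By uniqueness its Taylor coefficients are those of the formal solution. The subset was arbitrary, so $M$ is admissible. The construction is also holomorphic in $a$, for all complex $a$.

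### 3.2 The anomalous dimension.

In the rest of section 3 we take $n=0$ and $S=0$. The solution has the form (2). The $m_i$ are polynomials in $a$, and for $i\ge1$ they vanish at $a=0$. From $\ln\rho=2\gamma_Eu+\frac23\zeta_3u^3+\frac25\zeta_5u^5+\dots$ we find

$$Q_0(u,v)=1-v\big[\zeta_3(2u^2-3y^2)+\zeta_5\big(2u^4-2u^2vy-\tfrac{25}6y^4\big)+\dots\big],\qquad y=u-v.$$

In terms of $F=M'$, eq. (20) becomes

$$\frac Fa=\frac Mt+\zeta_3\Big[2\Big(\frac Ft\Big)''-\frac{6F}{t^3}\Big]+\zeta_5\Big[2\Big(\frac Ft\Big)''''+2\Big(\frac{F'}{t^2}\Big)''-\frac{100F}{t^5}\Big]+\dots$$

Therefore

$$\frac{M'}M=\frac at+\frac{2\zeta_3\,a^2(a^2-5a+3)}{t^4}+\frac{2\zeta_5\,a^2(a^4-13a^3+61a^2-125a+50)}{t^6}+O(t^{-7}). \tag{22}$$

Since $a/t=\bar\alpha/\omega$, the highest powers of $a$ reproduce the fixed-coupling series [15]. The other terms are due to the running.

### 3.3 Positions of the singularities.

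Let $u_0\in(n,n+1)$ with $n\ge1$. Suppose that $\hat M$ has been continued from the upper half-plane across every non-integer point of $(0,n)$. For $n=1$ this holds by section 3.1.

Take $u$ just above $u_0$. The singular points $v=1,\dots,n$ of $Q_0(u,v)\hat M(v)$ lie below the path of integration, and the singular points $v=u-1,\dots,u-n$ lie above it. The two sets stay apart, because $u_0$ is not an integer.

We may therefore use a fixed path close to the real axis which passes above the first set and below the second. It enters the lower half-plane only near $u_0-1,\dots,u_0-n$, where $\hat M$ is already known. It ends at a point $u_1$ just above $u_0$, and is followed by the segment $[u_1,u]$. The same deformation in eq. (15) continues $J$ across non-integer points, so $Q_0$ is defined along this path.

The fixed part of the integral is holomorphic in a small disc about $u_0$ which contains $u_1$. What remains is a Volterra equation in this disc with holomorphic kernel and source. Its solution is holomorphic, and this completes the induction. Reflected paths treat the negative axis and the lower half-plane.

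### 3.4 The equation near $u=\pm1$.

Let $\delta=1\mp u$, and let $r$ be small and fixed. All estimates hold as $\delta\to0$ with $|\arg\delta|\le3\pi/4$. We split the integral in eq. (20) into an initial part $|v|<r$, a final part $|1\mp v|<r$, and a middle part. Two facts are needed.

The first concerns the initial part. For holomorphic $\chi$,

$$\int_0^rdw\,\frac{w^{s-1}}{\Gamma(s)}\,\frac{\chi(\delta,w)}{\delta+w}=\Gamma(1-s)\,\chi(\delta,-\delta)\,\delta^{s-1}+\text{hol.} \tag{23}$$

To see this, subtract $\chi(\delta,-\delta)$, extend the remaining integral to infinity for $0<s<1$, and continue in $s$. At positive integer $s$ the poles of the two terms cancel and leave $\delta^{s-1}\ln\delta$. The kernel $(\delta+w)^{-2}$ is handled by differentiating in $\delta$, and the kernel $\ln(\delta+w)$ by integrating by parts.

The second concerns the final part. Let $q$ be holomorphic with $q(0,0)=1$, and suppose that

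$$\varphi(\delta)=c\int_\delta^r q(\delta,z)\,\varphi(z)\,\frac{dz}z+\Psi(\delta),\qquad \Psi={\rm const}+O(\delta^{-\beta}),\quad\beta>-1. \tag{24}$$

Then there is a constant $\kappa$ such that

$$\varphi=\kappa\,\delta^{-c}+O(\delta^{-\beta'})\qquad\text{for every }\beta'>\max(\beta,{\rm Re}\,c-1). \tag{25}$$

Indeed, Gronwall's inequality on the segment from $r$ to $\delta$ gives $\varphi=O(\delta^{-p})$ for some $p>0$. Write $q=1+zq_1(z)+\delta q_2(\delta,z)$. The last two terms contribute a constant plus $O(\delta^{1-p-\epsilon})$. Hence $\varphi=Z+E$, where

$$\delta Z'=-c\varphi,\qquad E=O(\delta^{-\max(\beta,\,p-1)-\epsilon}).$$

Integrating $(\delta^cZ)'=-c\,\delta^{c-1}E$ shows that $Z$ is a multiple of $\delta^{-c}$ plus a term obeying the bound on $E$. In finitely many such steps $p$ is lowered to $\max({\rm Re}\,c,\beta,0)+\epsilon$. One more step gives eq. (25). The bounds are locally uniform in the parameters.

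### 3.5 The infrared renormalon and the shadowing correction.

Put $\delta=1-u$, $z=1-v$ and $\varphi(\delta)=\hat M(u)$. By eq. (21), $zQ_0$ is holomorphic near $\delta=z=0$. Its value there is the limit of $(\delta-z)/y$, which is $-1$. The final part thus has the form (24) with $c=a$. The middle part is holomorphic.

In the initial part $1-y=\delta+v$. The real term of $B$ has the pole $(1+v)^2/(1-y)$. By eq. (18), the virtual term has the pole $-1/(1-y)$. The two cancel at $v=0$, and

$$Q_0=-\frac{v^2(2+v)}{\delta+v}-2vy\ln(\delta+v)+\text{hol.}$$

Equation (23) with $s=2-a$ gives $\Psi={\rm const}+O(\delta^{1-{\rm Re}\,a-\epsilon})$. By eq. (25),

$$\hat M(u)=(1-u)^{-a}\big[\sigma(a)+O((1-u)^{1-\epsilon})\big]. \tag{26}$$

The difference $M^+-M^-$ is an integral around $u=1$, which can be taken along the rays $\arg(u-1)=\pm\pi/4$. Hankel's formula then gives eq. (3).

It remains to show that $\sigma$ is not identically zero. It is the locally uniform limit of $\delta^a\hat M(1-\delta)$, so it is holomorphic for ${\rm Re}\,a>0$. The same holds for $|a|<1/4$, where eq. (25) applies with $\beta'=-1/2$.

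At $a=0$ we have $M=1$, whose transform is a delta function at the origin. Also $Q_0(u,0)=1$. Equation (20) therefore gives $\hat M=-a/u+O(a^2)$. Taylor coefficients in $a$ pass to a uniform limit, so $\sigma=-a+O(a^2)$. This completes the proof of the first result.

For comparison we take the standard estimate of the first shadowing diagram [5, 16]. It is $\bar\alpha^2/Q^2$ times a two-ladder state with anomalous dimension $4\bar\alpha/\omega$. This is $t^{4a-2}/Q^2$, up to powers of $\ln t$. The ratio of eq. (3) to this term is $t^{1-3a}$, which tends to zero for all real $0<\omega<3/b$. Since $3/b>3$, the restriction $\omega\lesssim4\bar\alpha$ of ref. [3] is removed.

### 3.6 The ultraviolet renormalon and large orders.

Put $\delta=1+u$, $z=1+v$ and $\varphi=\delta\,\hat M(u)$. Now $\delta\,Q_0$ is holomorphic near $\delta=z=0$, with value $1$ there. Multiplying eq. (20) by $\delta/u$ gives eq. (24) with $c=-a$. The source $\Psi$ is $-a\delta/u$ times the sum of the initial and middle parts.

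The middle part has at most a simple pole in $\delta$, so its contribution to $\Psi$ is holomorphic. In the initial part put $v=-w$. By eq. (18),

$$Q_0=\frac{v}{2(\delta+w)^2}+\frac{\text{hol.}}\delta,\qquad v\hat M(v)=-a\,e^{\mp i\pi a}\frac{w^{-a}}{\Gamma(1-a)}+\dots,$$

where the sign depends on the branch of $v^{-a}$. The derivative of eq. (23) with $s=1-a$ gives

$$\Psi=A\,\delta^{-a}+{\rm const}+O(\delta^{1-{\rm Re}\,a-\epsilon}),\qquad A=\tfrac12a^2\,\Gamma(1+a)\,e^{\mp i\pi a}.$$

The integral operator in eq. (24) sends $\delta^{-a}$ to $-\delta^{-a}$, up to a constant and an error of the same size as in $\Psi$. Hence $\varphi-\frac12A\delta^{-a}$ obeys eq. (24) with $\beta={\rm Re}\,a-1+\epsilon$. By eq. (25) it equals $\kappa\delta^a+O(\delta^{1-{\rm Re}\,a-\epsilon})$. So

$$u^{1+a}\hat M(u)=-\frac{a^2}4\,\frac{\Gamma(1+a)}{(1+u)^{1+a}}\,\big[1+O((1+u)^\eta)\big],\qquad\eta<\min(1,2\,{\rm Re}\,a). \tag{27}$$

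The singularity originates in the gluon trajectory, and the sum over rungs halves its strength.

We now use the transfer theorem [17]. Let a function be holomorphic slightly beyond the unit disc, except in acute outward wedges at $u=\pm1$. Then a term $(1\mp u)^{-s}$ contributes $(\pm1)^i\,i^{s-1}[1+O(1/i)]/\Gamma(s)$ to its $i$-th Taylor coefficient, and $O$-terms transfer in the same way.

The coefficients of $u^{1+a}\hat M$ are $m_i/\Gamma(i-a)$. The contribution of eq. (26) is smaller than that of eq. (27) by a factor $1/i$. Therefore

$$m_i=(-1)^{i+1}\,\frac{a^2}4\,(i-1)!\,\big[1+O(i^{-\eta})\big].$$

For coefficients with this factorial growth, the $i$-th coefficient of $\ln\sum_im_it^{-i}$ is $m_i[1+O(1/i)]$ [18]. Differentiating in $t$ and substituting $1/t=b\bar\alpha$ gives eq. (4).

## 4. The solution for an arbitrary infrared coupling.

So far we have studied a formal series. We now show that it describes the true solutions.

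### 4.1 Solutions of definite twist.

For each $m<N$, let $f^{(m)}$ be a sum of terms (19) with $n=m,\dots,N-1$, built from series $M_{mn}$. The series $M_{mm}=t^a+\dots$ solves eq. (20) with $S=0$. For $n>m$, the series $M_{mn}$ solves eq. (20) with the free constant set to zero and with

$$S=a\sum_{j=1}^{n-m}\mu_j\,\big[\Pi_j(n-j-\partial_t)-A_j(t)\big]\,M'_{m,n-j}. \tag{28}$$

All these series are admissible by section 3.1. The sources cancel the $\mu_j$ terms of eq. (16), so

$$k^2\big(f^{(m)}-aKf^{(m)}\big)\simeq0,\qquad f^{(m)}/D=a\,t^ae^{-mt}\,[1+O(1/t)].$$

The moments of $f^{(m)}$ are

$$G_j(t)=\sum_n\int_0^{u_*}dz\,\frac{z\,\hat M_{mn}(z)}{n+z-j}\,e^{(j-n-z)t}. \tag{29}$$

They tend to zero for $j<m$, while $G_m=t^a[1+O(1/t)]$.

### 4.2 Completeness.

Fix $1/2<\theta<1$ and $0\le n<N$. Let $f$ be radial, locally integrable, and continuous at large $k$. We say that $f$ is *of order $n$* if

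- $h=f/D=o(e^{-(n-\theta)t})$;
- $G_j(\infty)=0$ for $j<n$;
- the residual $s=b\omega h-Lh-Pf$ is $O(e^{-(N-1+\theta)t})$.

Every solution is of order $0$ when $\theta$ is close to $1$, and $f^{(n)}$ is of order $n$.

*If $f$ is of order $n$, there is a constant $C_n$ such that $f-C_nf^{(n)}$ has $h=O(e^{-(n+\theta)t})$ and $G_n(\infty)=0$. In particular, this difference is of order $n+1$.*

To prove this, take a large $\tau$. Choose $c_1,c_2$ with $|c_1|^2+|c_2|^2=1$ such that $c_1f+c_2f^{(n)}$ has $G_n(\tau)=0$. Below, $h$, $G_j$, $s$ and $Pf$ refer to this combination. Define the weight

$$W(t)=e^{-(n+\theta)t}+e^{-2\theta\tau}e^{-(n-\theta)t}=2e^{-nt-\theta\tau}\cosh\theta(t-\tau). \tag{30}$$

Let $T<\tau$ be large and independent of $\tau$, and put $T_0=T-\ln4$. Let $\lambda$ be the maximum of $|h|/W$ on $t\ge T_0$. It is attained, because $h/W\to0$. We shall bound $\lambda$ uniformly in $\tau$.

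We first estimate the terms of eq. (10) for $t\ge T$, using $f\,dl^2=h\,dt'/t'$. For $j<n$ we integrate from infinity, and for $j=n$ we integrate from $\tau$. This gives

$$e^{-jt}|G_j|\le\frac{\lambda W}{(1-\theta)T}\quad(j<n),\qquad\qquad e^{-nt}|G_n|\le\frac{\lambda W}{\theta T}. \tag{31}$$

In the remainder of eq. (10), the region $t'>T_0$ contributes at most $C\lambda W/T$. The region $t'<T_0$ contributes $O(e^{-(n+1)t})$, which is $O(W)$. The residual is also $O(W)$. Hence

$$|Pf|+|s|\le(C\lambda/T+C')\,W,$$

where $C$ is independent of $T$ and $\tau$, and $C'$ is independent of $\tau$.

If the maximum is attained in $[T_0,T]$, then $\lambda$ is bounded by continuity. Otherwise it is attained at some $t_1>T$. Multiply the combination by a phase so that $h(t_1)=\lambda W(t_1)$.

The operator $L$ has a non-negative kernel, and at $t_1$ it involves $h$ only at $t\ge T_0$, where ${\rm Re}\,h\le\lambda W$. Together with eq. (9), this gives at $t_1$

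$${\rm Re}\,Lh\le\lambda\,LW\le C\lambda W/T.$$

The real part of $b\omega h=Lh+Pf+s$ now yields

$$b\,{\rm Re}\,\omega\;\lambda\le2C\lambda/T+C'. \tag{32}$$

For $T>4C/(b\,{\rm Re}\,\omega)$ this bounds $\lambda$ uniformly in $\tau$.

Let $\tau\to\infty$ along a sequence on which $(c_1,c_2)$ converges. The limiting combination has $h=O(e^{-(n+\theta)t})$. By eq. (31) it also has $G_n=O(e^{-\theta t})$. Finally $c_1\neq0$, because $f^{(n)}$ alone violates these bounds. The statement follows with $C_n=-c_2/c_1$.

### 4.3 The twist expansion.

Apply this statement for $n=0,\dots,N-1$, with $\theta$ close to $1$. Every solution then satisfies

$$k^2f\simeq\sum_{m<N}C_m\,k^2f^{(m)}. \tag{33}$$

The remainder has $G_0(\infty)=0$, so eq. (33) can be integrated with no additive constant. Equation (29) with $j=0$ gives eq. (5), with

$$H_n(t)=\sum_{m\le n}C_m\int_0^{u_*}dz\,\frac{z\,\hat M_{mn}(z)}{n+z}\,e^{-zt}.$$

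The source of $M_{01}$ is $a\mu_1[(1-\partial_t)^2-1-2/t-2/t^2]M'$, in which the term $t^{a-1}$ cancels. So $M_{01}=O(t^{a-1})$ and contains no logarithm. Hence $H_1=t^{a-1}[-aC_1+O(1/t)]$, which completes the proof of the third result.

When $C_0\neq0$, the effective anomalous dimension is

$$\frac{\partial\ln G}{\partial t}=\frac{\partial\ln M^+}{\partial t}+O\Big(\alpha_s\frac{\Lambda^2}{Q^2}\Big). \tag{34}$$

The first term depends neither on the target nor on the infrared coupling.

The lower prescription gives an expansion of the same function $G$. Comparing the two expansions with the help of eq. (3), we find the same $C_0$ and

$$C_1^+-C_1^-=\frac{2\pi i\,\sigma(a)}{\Gamma(1+a)}\,C_0. \tag{35}$$

The renormalon thus cancels against the twist-four solution of the linear equation itself. Equation (35) also shows that the power $\Lambda^2/Q^2$ cannot be improved when $\sigma C_0\ne0$.

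The proof also covers the kernel studied numerically in ref. [9], whose virtual term is $\int_0^{k^2}D\,dl^2\simeq\ell(t)$. One deletes $J'$ and $A_j$ from eqs. (16) and (17). This changes $K$ by a multiplication operator of size $O(t^{-3})$, which only alters the constant in eq. (32). The expansion (5) therefore holds for that kernel too, with its own $M$. The cancellation in the source of $M_{01}$ is lost, so $H_1$ acquires a term $t^{a-1}\ln t$.

### 4.4 The gluon distribution as a function of $x$.

Let $D$ be continuous and strictly positive, and let the initial condition $f_{\rm in}$ be continuous with compact support. Put $f_*=D\max(1,k)$ and $V=(D*D)/(2D)$. By eqs. (9) and (10), $Kf_*\le\lambda_*f_*$ for some constant $\lambda_*>0$.

The Laplace transform of the ladder sum is the iteration series of

$$f=\frac{D*f+bf_{\rm in}}{b\omega+V}.$$

Suppose that $|f_{\rm in}|\le cf_*$ and $b\,{\rm Re}\,\omega>\lambda_*$. Since $D*f_*\le(\lambda_*+V)f_*$, the series converges absolutely and is bounded by $bc\,f_*/(b\,{\rm Re}\,\omega-\lambda_*)$. Its sum is a solution in the sense of section 2.1. For real $\omega$ and non-zero $f_{\rm in}\ge0$, the function $G$ is positive and increasing, so $C_0>0$.

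On a vertical line in this half-plane, $a$ is bounded and the residuals of the $f^{(m)}$ grow at most like $|\omega|$. The number $T$ depends only on ${\rm Re}\,\omega$. So if the data at step $n$ are polynomially bounded in $\omega$, eq. (32) shows that $\lambda$ is too.

Now evaluate $|G_n|\le C\lambda e^{-\theta t}$ at $t$ equal to a large multiple of $\ln(2+|\omega|)$. There the moment $G_n$ of $f^{(n)}$ exceeds $1/2$ in modulus, and that of $f$ is polynomially bounded. Hence $1/|c_1|$ is polynomially bounded. By induction, so are all the $C_m$ and the remainder in eq. (5).

Equation (5) may therefore be integrated over $\omega$ against any rapidly decreasing function. It holds term by term for the gluon distribution averaged over any smooth, bounded bin in $\ln(1/x)$.

## 5. Conclusion.

For the forward BFKL equation with the complete triumvirate kernel, we have shown the following.

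1. The Borel transform of the solution is given by a convergent iteration of eq. (20). Its singularities on the real axis lie at integers only.

2. There is no $\Lambda/Q$ correction, either in one rung or in the whole ladder. The relative infrared uncertainty is of order $\alpha_s\Lambda^2/Q^2$. At large $Q^2$ it is smaller than the standard estimate of shadowing for all $0<\omega<3/b$.

3. The series for the anomalous dimension diverges for every $\omega$ with ${\rm Re}\,\omega>0$. Its large orders are given by eq. (4), including the normalization.

4. The infrared region factorizes to all orders in the twist expansion. Each power of $\Lambda^2/Q^2$ brings one new constant and one new moment of the coupling.

These results have definite limits. They concern eq. (6) with one-loop running, which omits the higher-order corrections not associated with the running coupling. The expansion (5) is asymptotic, and $\sigma(a)$ is not found in closed form. The one-rung formula (16) holds for every anomalous dimension $0<\gamma<1$, but the all-rung estimates are for $Q^2\to\infty$ at fixed $\omega$. We have not proved that they are uniform as $\omega\to0$ with $\bar\alpha/\omega$ fixed.
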